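\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\les{\lesssim}
\def\R{{\mathbb{R}}}
\def\LL{{\mathcal{L}}}
\def\NN{{\mathcal{N}}}
\def\DD{{\mathcal{D}}}
\newcommand{\pa}{\partial}

\title[A Short Proof of Well-Posedness for KdV-Type Equations]
{A Short Proof of Local Well-Posedness for KdV-Type Equations with Second-Order Derivative Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen, and Wang that KdV-type equations with two derivatives in the cubic nonlinearity are locally well-posed in $H^s(\R)$, $s\geq3/4$, for data small in $L^2$. The endpoint is included and the coefficients are arbitrary complex numbers. The cubic and quintic terms are handled by a single estimate with two frequency cases. It needs no resonance analysis, and the only maximal function bound it uses comes from the fundamental theorem of calculus. We also recover existence and uniqueness in the original resolution space.
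\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq0}
\begin{cases}
u_t-u_{xxx}=\NN(u):=\NN_3(u,\bar u)+\NN_5(u,\bar u),\qquad (x,t)\in\R\times\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\NN_m$ is any complex linear combination of the monomials
\[
\pa_x^{\alpha_1}u_1\cdots\pa_x^{\alpha_m}u_m,\qquad u_j\in\{u,\bar u\},
\]
with $\sum\alpha_j=2$ when $m=3$ and $\sum\alpha_j=1$ when $m=5$. The third-order Kaup--Newell flow and the Calogero--Degasperis--Ibragimov--Shabat equation have this form.

Kenig, Ponce, and Vega \cite{KPV93} showed that the Duhamel operator of the Airy group gains two derivatives from $L^1_xL^2_t$ to $L^\infty_xL^2_t$. In \cite{KPV94} they solved general equations with derivative nonlinearities in weighted Sobolev spaces. Harrop-Griffiths \cite{HG} treated large data in unweighted Sobolev spaces, at higher regularity than is considered here. The range $s\geq3/4$ for \eqref{eq0} was reached by Chen, Chen, and Wang \cite{CCW}. As they recall, the solution map is in general not $C^3$ below this exponent.

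The difficult term is a product $\pa_x^2v_1\cdot v_2v_3$ whose factors have frequencies $N_1\gg N_2\geq N_3$. The classical method puts $v_1$ in $L^\infty_xL^2_t$ and both $v_2$ and $v_3$ in $L^2_xL^\infty_t$. Each low factor then costs exactly $3/4$ of a derivative, so the sums over $N_2$ and $N_3$ diverge at $s=3/4$. The proof in \cite{CCW} works in sums of weighted Bourgain spaces and local smoothing spaces, in the manner of Ionescu and Kenig \cite{IK}. It requires $[4;Z]$ multiplier estimates, a trilinear estimate over eight frequency regions with further divisions by modulation, and a separate quintilinear estimate.

We instead pair the high factor with the \emph{larger} of the two low frequencies. For factors of unit size in the solution norm at the $L^2$ level, this gives
\begin{equation}\label{idea}
\|v_1v_2v_3\|_{L^1_xL^2_t}\leq\|v_1v_2\|_{L^2_{x,t}}\|v_3\|_{L^2_xL^\infty_t}\les N_1^{-1}N_3^{3/2}.
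\end{equation}
The bilinear estimate uses no regularity of $v_2$. We can therefore afford the crude maximal bound $N_3^{3/2}$, obtained by integrating $\pa_t|v_3|^2$. At $s=3/4$ the remaining weight is $(N_3/N_2)^{3/4}$, and the sum converges by Schur's test. All other interactions contain two comparable high frequencies and are treated together.

The tools are known. Solution norms built from the initial value and an $L^1_xL^2_t$ norm of the forcing were used by Pornnopparath \cite{P}. The closest earlier argument is that of Hirayama, Ikeda, and Tanaka \cite{HIT} for fourth-order Schr\"odinger equations. They combine a bilinear estimate in such a space with dispersive maximal function estimates, using a decomposition of the Duhamel term from \cite{BIKT}. For free Airy waves the bilinear estimate is due to Gr\"unrock, see \cite{G}. We prove it by the argument of Tu and Zhou \cite[Section 4]{TZ} for the modified KdV equation, which is related to the bilinear virial identities of Planchon and Vega \cite{PV} and to the method of Ifrim and Tataru \cite{IT}. That argument accepts $L^1_xL^2_t$ forcing directly, so the Duhamel term need not be decomposed. Our contribution is to observe that, with the pairing \eqref{idea} and the elementary maximal bound, these tools give the full result for \eqref{eq0}.

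The theorem reads as follows. The space $W^s(T)$ of \cite{CCW} is recalled in Definition~\ref{defW}.

\begin{thm}[{\cite[Theorem 1.1]{CCW}}]\label{main}
Let $s\geq3/4$. There is $\delta>0$, depending only on $s$ and $\NN$, such that for every $R>0$ there is $T=T(R)\in(0,1]$ with the following property. For each $u_0$ in
\[
B_R=\{u_0\in H^s(\R):\|u_0\|_{H^s}\leq R,\ \|u_0\|_{L^2}\leq\delta\},
\]
the problem \eqref{eq0} has exactly one solution
\[
u\in W^s(T)\hookrightarrow C([-T,T];H^s(\R)).
\]
The map $u_0\mapsto u$ is Lipschitz from $B_R$ to $C([-T,T];H^s(\R))$.
\end{thm}

\begin{rem}
We first prove the theorem with a simpler space $S^s(T)$ in place of $W^s(T)$. That proof is complete at the end of Section~3. Modulation cutoffs appear only afterwards, because they occur in the definition of $W^s$. We do not revisit the global results of \cite{CCW} for the Kaup--Newell flow, which are independent of Theorem~\ref{main}.
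\end{rem}

Section~2 introduces $S^s(T)$ and contains the linear and bilinear estimates. Section~3 contains the nonlinear estimate and the contraction argument. Section~4 shows that $S^s(T)$ and $W^s(T)$ contain the same solutions. The only results quoted without proof are the classical Lemmas~\ref{KPV} and~\ref{CK}.

{\bf Notations.} We write $A\les B$ if $A\leq CB$ with $C$ depending at most on $s$ and $\NN$, and $A\sim B$ if $A\les B\les A$. Set
\[
\LL=\pa_t-\pa_x^3,\qquad W(t)=e^{t\pa_x^3},\qquad \DD f(t)=\int_0^tW(t-t')f(t')\,dt'.
\]
The letters $K,M,N,\mu$ range over $\{1,2,4,\dots\}$. Fix a smooth even cutoff $0\leq\eta\leq1$ with $\eta(\xi)=1$ for $|\xi|\leq5/4$ and $\eta(\xi)=0$ for $|\xi|\geq8/5$. Put $\eta_1=\eta$ and $\eta_N(\xi)=\eta(\xi/N)-\eta(2\xi/N)$ for $N\geq2$. Let $P_N$ be the spatial Fourier multiplier with symbol $\eta_N$.

A function \emph{has frequency $N$} if its spatial Fourier support lies in $\{N/2\leq|\xi|\leq2N\}$, or in $\{|\xi|\leq2\}$ when $N=1$. Let $\widetilde P_N$ be a smooth cutoff to a slightly larger set that fixes such functions. For each fixed integer $j$, nonnegative if $N=1$, the operator $(N^{-1}\pa_x)^j\widetilde P_N$ is convolution in $x$ with a kernel of $L^1$ norm $O(1)$.

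\section{Preliminaries}

In Sections~2 and~3 we have $s\geq3/4$ and $0<T\leq1$. Time norms are taken over $I=[-T,T]$ unless stated otherwise, and all constants are independent of $T$.

\subsection{Function spaces}

\begin{defn}
For $f$ and $u\in C(I;L^2)$ of frequency $N$, let
\begin{align*}
\|f\|_{F_N}&=\inf_{f=g+h}\big(N^{-1}\|g\|_{L^1_xL^2_t}+\|h\|_{L^{4/3}_tL^2_x}\big),\\
\|u\|_{S_N}&=\|u(0)\|_{L^2}+\|\LL u\|_{F_N}.
\end{align*}
The spaces $F^s=F^s(T)\subset L^{4/3}(I;H^{-1})$ and $S^s=S^s(T)\subset C(I;L^2)$ are given by the norms
\[
\|f\|_{F^s}^2=\sum_NN^{2s}\|P_Nf\|_{F_N}^2,\qquad
\|u\|_{S^s}^2=\sum_NN^{2s}\|P_Nu\|_{S_N}^2.
\]
\end{defn}

These norms are invariant under complex conjugation and spatial translation, and $\|\pa_xu\|_{S_N}\les N\|u\|_{S_N}$. Bernstein's inequality $\|\widetilde P_Ng\|_{L^2_{x,t}}\les N^{1/2}\|g\|_{L^1_xL^2_t}$ shows that, for $f$ of frequency $N$,
\begin{equation}\label{crude}
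\|f\|_{F_N}\leq\|f\|_{L^{4/3}_tL^2_x}\les N^{3/2}\|f\|_{F_N}.
\end{equation}
In particular, each $u\in S_N$ is absolutely continuous in time with values in every $H^k(\R)$. This justifies the differentiations and integrations by parts below.

\subsection{Basic estimates}

\begin{lem}[Kenig, Ponce, and Vega \cite{KPV91,KPV93}]\label{KPV}
With time norms over $\R$,
\begin{align}
\|\pa_xW(t)\varphi\|_{L^\infty_xL^2_t}+\big\||\pa_x|^{1/4}W(t)\varphi\big\|_{L^4_tL^\infty_x}&\les\|\varphi\|_{L^2},\label{free}\\
\Big\|\pa_x\int_\R W(-t)g(t)\,dt\Big\|_{L^2}+\|\pa_x^2\DD g\|_{L^\infty_xL^2_t}&\les\|g\|_{L^1_xL^2_t}.\label{forced}
\end{align}
\end{lem}

\begin{lem}[Christ and Kiselev \cite{CK}]\label{CK}
Let $E,E'$ be Banach spaces, $J$ an interval, and $1\leq p<q<\infty$. Let $k(t,t'):E\to E'$ be a continuous family of bounded operators. If $z\mapsto\int_Jk(t,t')z(t')\,dt'$ has norm $A$ from $L^p(J;E)$ to $L^q(J;E')$, then the operator obtained by restricting the integral to $t'<t$ has norm at most $C_{p,q}A$.
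\end{lem}

\begin{lem}\label{basic}
For $u\in S_N$ we have
\begin{align}
\|u\|_{L^\infty_tL^2_x}+N\|u\|_{L^\infty_xL^2_t}+N^{1/4}\|u\|_{L^4_tL^\infty_x}&\les\|u\|_{S_N},\label{lin}\\
\|u\,\LL u\|_{L^1_{x,t}}&\les\|u\|_{S_N}^2,\label{source}\\
\|u\|_{L^2_xL^\infty_t}&\les N^{3/2}\|u\|_{S_N}.\label{max}
\end{align}
\end{lem}

\begin{proof}
For $N=1$, \eqref{lin} follows from \eqref{crude}, Duhamel's formula, and Bernstein's inequality. Let $N\geq2$ and $\LL u=g+h$, so that
\[
u=W(t)u(0)+\DD\widetilde P_Nh+\DD\widetilde P_Ng.
\]
The first two terms are controlled by unitarity, \eqref{free}, and Minkowski's inequality. For the third, the $L^\infty_tL^2_x$ and $L^\infty_xL^2_t$ bounds follow from \eqref{forced}, applied to time truncations of $g$.

For its $L^4_tL^\infty_x$ bound, factor $g=\rho(x)z(x,t)$ with $\rho(x)=\|g(x,\cdot)\|_{L^2_t}^{1/2}$, so that $\|\rho\|_{L^2}\|z\|_{L^2_{x,t}}=\|g\|_{L^1_xL^2_t}$. By Lemma~\ref{KPV} and Cauchy--Schwarz, the operator
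\[
z\mapsto\int_0^TW(t-t')\widetilde P_N\big(\rho z(t')\big)\,dt'
\]
has norm $O(N^{-5/4}\|\rho\|_{L^2})$ from $L^2_tL^2_x$ to $L^4_tL^\infty_x$. Lemma~\ref{CK} gives the required bound on $[0,T]$, and negative times are symmetric. This proves \eqref{lin}.

Next, \eqref{source} follows from \eqref{lin} and
\[
\|u\,\LL u\|_{L^1_{x,t}}\leq\|u\|_{L^\infty_xL^2_t}\|g\|_{L^1_xL^2_t}+\|u\|_{L^\infty_tL^2_x}\|h\|_{L^1_tL^2_x}.
\]
Finally, $u_t=u_{xxx}+\LL u$ gives
\[
\sup_{t\in I}|u(x,t)|^2\leq|u(x,0)|^2+2\int_I\big(|u\,u_{xxx}|+|u\,\LL u|\big)\,dt.
\]
The integral of the right side in $x$ is $O(N^3\|u\|_{S_N}^2)$, which is \eqref{max}.
\end{proof}

By \eqref{lin}, $S^s\hookrightarrow C(I;H^s)$, and the map $(\varphi,f)\mapsto W(t)\varphi+\DD f$ is an isomorphism of $H^s\times F^s$ onto $S^s$:
\begin{equation}\label{duhamel}
\|W(t)\varphi+\DD f\|_{S^s}\sim\|\varphi\|_{H^s}+\|f\|_{F^s}.
\end{equation}
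In particular $S^s$ is a Banach space.

\subsection{Localized bilinear estimate}

The following proof is that of \cite[Section 4]{TZ}, with the source terms controlled by \eqref{source}.

\begin{lem}\label{bilinear}
There is an absolute constant $0<c\leq1/32$ such that, for $u\in S_N$ and $v\in S_M$ with $M\leq cN$,
\begin{equation}\label{bil}
\|uv\|_{L^2_{x,t}}\les N^{-1}\|u\|_{S_N}\|v\|_{S_M}.
\end{equation}
\end{lem}

\begin{proof}
Normalize $\|u\|_{S_N}=\|v\|_{S_M}=1$. The mass density satisfies
\[
\pa_t|u|^2=\pa_xj_u+2\operatorname{Re}(\bar u\,\LL u),\qquad j_u=\pa_x^2|u|^2-3|u_x|^2,
\]
and likewise for $v$. The function
\[
V(t)=\iint_{y<x}|u(x,t)|^2|v(y,t)|^2\,dx\,dy
\]
is $O(1)$ by \eqref{lin}. Differentiating it gives
\begin{align*}
V'(t)&=\int_\R\big(|u|^2j_v-|v|^2j_u\big)\,dx+e(t)\\
&=3\int_\R\big(|u_xv|^2-|uv_x|^2\big)\,dx+e(t),
\end{align*}
where $|e(t)|\leq2\|u\LL u\|_{L^1_x}\|v\|_{L^2_x}^2+2\|u\|_{L^2_x}^2\|v\LL v\|_{L^1_x}$. By \eqref{lin} and \eqref{source}, $\|e\|_{L^1_t}\les1$. Integration over $I$ therefore yields
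\begin{equation}\label{transfer}
\|u_xv\|_{L^2_{x,t}}\leq\|uv_x\|_{L^2_{x,t}}+C.
\end{equation}
The same holds for every translate $v^y=v(\cdot+y,\cdot)$.

Let $B=\sup_y\|uv^y\|_{L^2_{x,t}}$, which is finite by Bernstein's inequality. Now $u$ is the convolution of $u_x$ with a kernel of $L^1$ norm $O(N^{-1})$, and $v_x$ is the convolution of $v$ with a kernel of $L^1$ norm $O(M)$. Minkowski's inequality and \eqref{transfer} give
\[
NB\les\sup_y\|u_xv^y\|_{L^2_{x,t}}\les MB+1.
\]
If $c$ is small, the term $MB$ is absorbed on the left.
\end{proof}

\section{Local well-posedness}

We first specify the meaning of the nonlinearity. For $u\in S^s$, \eqref{lin} and Bernstein's inequality show that $\sum P_Nu$ converges absolutely in $L^\infty_{x,t}$ and that $\sum\pa_xP_Nu$ converges absolutely in $L^\infty_xL^2_t$. Hence the monomials of $\NN(u)$ without a second derivative are locally integrable. The others are defined by
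\[
u_1u_2\pa_x^2u_3=\pa_x(u_1u_2\pa_xu_3)-\pa_x(u_1u_2)\pa_xu_3.
\]
Every monomial is then the sum of its Littlewood--Paley expansion in the sense of distributions.

\subsection{Trilinear and quintilinear estimates}

\begin{thm}\label{multi}
Let $m\in\{3,5\}$ and $\alpha_1+\dots+\alpha_m\leq2$. Then
\[
\|\pa_x^{\alpha_1}u_1\cdots\pa_x^{\alpha_m}u_m\|_{F^s}\les\prod_{j=1}^m\|u_j\|_{S^s}.
\]
\end{thm}

\begin{proof}
Normalize $\|u_j\|_{S^s}=1$ and put $a_N=N^s\sum_j\|P_Nu_j\|_{S_N}$, so that $\|a\|_{\ell^2}\leq5$. Expand each $u_j$ dyadically. In each resulting product, order the factors so that their frequencies satisfy $N=N_1\geq N_2\geq\dots\geq N_m$. The derivatives cost at most $N^2$. So the product can be written as $N^2v_1\cdots v_m$, where $v_j$ has frequency $N_j$ and
\[
\|v_1\|_{S_N}\les N^{-s}a_N,\qquad\|v_j\|_{S_{N_j}}\les N_j^{-3/4}a_{N_j}\quad(j\geq2).
\]
Each tuple $(N_1,\dots,N_m)$ occurs at most $m!$ times. When $m=5$ we use
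\[
\|v_4v_5\|_{L^\infty_{x,t}}\les(N_4N_5)^{-1/4}.
\]
This is summable in $N_4$ and $N_5$, so these two factors are suppressed below.

For fixed $N$, let $G_N$ be the sum of the products with $N_2\leq cN$, and let $H_N$ be the sum of the others.

\textit{Case 1: $N_2\leq cN$.} Since $c\leq1/32$, the spatial Fourier support of $G_N$ lies in $\{N/4\leq|\xi|\leq4N\}$. By \eqref{bil}, \eqref{max}, and Schur's test,
\begin{equation}\label{G}
\begin{split}
\|G_N\|_{L^1_xL^2_t}&\les N^2\sum\|v_1v_2\|_{L^2_{x,t}}\|v_3\|_{L^2_xL^\infty_t}\\
&\les N^{1-s}a_N\sum_{N_3\leq N_2}\Big(\frac{N_3}{N_2}\Big)^{3/4}a_{N_2}a_{N_3}\les N^{1-s}a_N.
\end{split}
\end{equation}

\textit{Case 2: $N_2>cN$.} The spatial Fourier support of $H_N$ lies in $\{|\xi|\leq10N\}$. If $j\geq2$ and $N_j>cN$, then $\|v_j\|_{L^4_tL^\infty_x}\les N^{-1}$ by \eqref{lin}, and $N_j$ takes $O(1)$ values. We estimate $v_1v_3$ by \eqref{bil} when $N_3\leq cN$, and by $\|v_1\|_{L^\infty_tL^2_x}\|v_3\|_{L^4_tL^\infty_x}$ otherwise. This gives
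\begin{equation}\label{pair}
\sum_{N_3\leq N}\|v_1v_3\|_{L^2_{x,t}}\les N^{-1-s}a_N\Big(\sum_{N_3}N_3^{-3/4}+1\Big)\les N^{-1-s}a_N.
\end{equation}
Therefore
\begin{equation}\label{H}
\|H_N\|_{L^{4/3}_tL^2_x}\les N^2\sum\|v_1v_3\|_{L^2_{x,t}}\|v_2\|_{L^4_tL^\infty_x}\les N^{-s}a_N.
\end{equation}

The support properties, \eqref{G}, and \eqref{H} imply
\[
K^s\Big\|P_K\sum_N(G_N+H_N)\Big\|_{F_K}\les\sum_{N\gtrsim K}\Big(\frac KN\Big)^sa_N.
\]
By Young's inequality the right side has $\ell^2_K$ norm $O(1)$.
\end{proof}

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem \ref{main} with $S^s(T)$ in place of $W^s(T)$]
Let
\[
\Phi(u)=W(t)u_0+\DD\NN(u).
\]
By \eqref{duhamel} and Theorem~\ref{multi}, for $u,v$ in the closed ball of radius $r\leq1$ in $S^s(T)$,
\[
\|\Phi(u)\|_{S^s}\leq C\|u_0\|_{H^s}+Cr^3,\qquad
\|\Phi(u)-\Phi(v)\|_{S^s}\leq Cr^2\|u-v\|_{S^s}.
\]
Fix $r$ with $Cr^2\leq1/4$, and suppose first that $\|u_0\|_{H^s}\leq\varepsilon:=r/(4C)$. For every $T\leq1$, $\Phi$ is a contraction of the ball of radius $r$ into the ball of radius $r/2$. Taking $T=1$ gives a solution in $S^s(1)$. Two such solutions satisfy $\|u-v\|_{S^s}\les\|u(0)-v(0)\|_{H^s}$.

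For uniqueness, let $v\in S^s(1)$ be any solution with initial value $u_0$, and put $\beta(T)=\|v\|_{S^s(T)}$. By dominated convergence,
\[
\|\mathbf 1_{\{T<|t|<T'\}}\LL v\|_{F^s(1)}\to0\quad\text{as } T'-T\to0.
\]
Hence $\beta$ is continuous and $\beta(0+)=\|W(t)u_0\|_{S^s}\leq r/4$. Since $\beta(T)\leq r$ implies $\beta(T)\leq r/2$, we get $\beta(1)\leq r/2$. Thus $v$ is the fixed point found above.

Now let $u_0\in B_R$. For dyadic $\lambda\leq1$, the map
\[
u\mapsto u^\lambda(x,t)=\lambda^{1/2}u(\lambda x,\lambda^3t)
\]
preserves the equation. It is an isomorphism of $S^s(\lambda^3)$ onto $S^s(1)$, with constants depending on $\lambda$. Indeed, $P_N(u^\lambda)=(P_{N/\lambda}u)^\lambda$ for $N\geq2$, and \eqref{crude} handles the finitely many remaining frequencies. Moreover,
\[
\|u_0^\lambda\|_{H^s}\leq C_s(\delta+\lambda^sR).
\]
Choose $\delta=\varepsilon/(2C_s)$, and then $\lambda=\lambda(R)$ with $\lambda^sR\leq\delta$. The small data result applies to $u_0^\lambda$. Scaling back gives existence, uniqueness, and Lipschitz dependence on $B_R$ with $T=\lambda^3$.
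\end{proof}

\section{Solutions in the space $W^s$}

It remains to compare our solution class with that of \cite{CCW}. Let $\sigma=\tau+\xi^3$, so that $\LL-1$ has symbol $i(\sigma+i)$. Let $Q_\mu$ be the space-time multiplier with symbol $\eta_\mu(\sigma)$. Written in physical space, the definition in \cite{CCW} is the following.

\begin{defn}\label{defW}
For $w\in L^2(\R^2)$ of frequency $N$, with time norms over $\R$, set
\begin{align*}
\|w\|_{X_N}&=\sum_\mu\big(\mu^{1/2}+N^{-3/2}\mu\big)\|Q_\mu w\|_{L^2_{x,t}},\\
\|w\|_{Y_N}&=N^{-1}\|(\LL-1)w\|_{L^1_xL^2_t}.
\end{align*}
Elements of $Y_N$ must also have Fourier support in $\{|\sigma|\leq N^2\}$. Let $Z_N=X_N+Y_N$ for $N\geq2^{100}$ and $Z_N=X_N$ otherwise. The space $W^s$ has the norm
\[
\|w\|_{W^s}^2=\sum_NN^{2s}\|P_Nw\|_{Z_N}^2,
\]
and $W^s(T)$ is the space of restrictions to $\R\times I$.
\end{defn}

\begin{prop}\label{compare}
Let $s\geq3/4$ and $0<T\leq1$.
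\begin{itemize}
\item[\rm(a)] $W^s(T)\hookrightarrow C(I;H^s)$, and every solution of \eqref{eq0} in $W^s(T)$ belongs to $S^s(T)$.
\item[\rm(b)] Every solution of \eqref{eq0} in $S^s(T)$ belongs to $W^s(T)$.
\end{itemize}
\end{prop}

\begin{proof}
Both parts use the formula
\begin{equation}\label{inverse}
(\LL-1)^{-1}f(t)=-\int_t^\infty e^{t-t'}W(t-t')f(t')\,dt'.
\end{equation}

(a) If $w\in Y_N$, then \eqref{inverse} and \eqref{forced} give $\|w\|_{L^\infty_tL^2_x}\les\|w\|_{Y_N}$. Since $\LL w=(\LL-1)w+w$, it follows that $\|w\|_{S_N}\les\|w\|_{Y_N}$. If $w\in X_N$, Fourier inversion in $\sigma$ and Cauchy--Schwarz give the usual representation
\[
w(t)=\int_\R e^{it\sigma}W(t)\varphi_\sigma\,d\sigma,\qquad
\int_\R\|\varphi_\sigma\|_{L^2}\,d\sigma\les\|w\|_{X_N}.
\]
Here $\|W(t)\varphi_\sigma\|_{S_N}=\|\varphi_\sigma\|_{L^2}$.

Thus each $w\in Z_N$ is a superposition of elements of $S_N$, of total norm $O(\|w\|_{Z_N})$, multiplied by unimodular functions of $t$. So are $\bar w$ and $(N^{-1}\pa_x)^jw$ for $j=1,2$. The unimodular factors do not change the left sides of \eqref{lin}, \eqref{max}, and \eqref{bil}. By Minkowski's inequality these three estimates extend to such superpositions.

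The first of them gives the embedding. They are also the only estimates on the factors used to define $\NN(u)$ and to prove Theorem~\ref{multi}. Hence $\NN(u)\in F^s$ for all $u\in W^s(T)$. If $u$ is a solution, \eqref{duhamel} gives $u\in S^s$.

(b) In this part constants may depend on $u$. Let $f=\mathbf 1_I(t)(\NN(u)-u)$ and $U=(\LL-1)^{-1}f$. It suffices to show that $U\in W^s$. Indeed, on $I$ we then have $u-U=e^tW(t)\varphi$ with $\varphi=u(0)-U(0)\in H^s$. If $\psi\in C_0^\infty(\R)$ equals $e^t$ on $I$, then $\psi(t)W(t)\varphi$ has Fourier transform $\widehat\psi(\sigma)\widehat\varphi(\xi)$, so it lies in $W^s$.

Write $f=\sum_N(G_N+H_N)$ as in the proof of Theorem~\ref{multi}. Here we sum over the monomials of $\NN$, include $-P_Nu$ in $H_N$, and extend by zero outside $I$. Then \eqref{G} and \eqref{H} hold with some $a\in\ell^2$. We also have
\begin{equation}\label{L2}
\|G_N\|_{L^2_{x,t}}\les N^{1-s}a_N,\qquad\|P_KH_N\|_{L^2_{x,t}}\les K^{1/2}N^{1/4-s}.
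\end{equation}
For the first bound, put $v_3$ in $L^\infty_{x,t}$ in \eqref{G}. For the second, estimate the products in $L^2_tL^1_x$ by \eqref{pair} and $\|v_2\|_{L^\infty_tL^2_x}\les N^{-3/4}$, and apply Bernstein's inequality. The term $P_Nu$ satisfies this bound directly.

Let $A$ be $G_N$ or $H_N$. The product rule, Bernstein's inequality, and \eqref{crude} give
\[
\|A\|_{L^\infty(I;L^2)}+\|\LL A\|_{L^1(I;L^2)}\les N^C,
\]
where $\LL A$ is computed in the interior of $I$. One integration by parts in $\int_Ie^{-it\sigma}W(-t)A(t)\,dt$ then gives $\|Q_\mu A\|_{L^2_{x,t}}\les\mu^{-1/2}N^C$. Combined with \eqref{L2}, this yields
\begin{equation}\label{log}
\begin{split}
\sum_\mu\|Q_\mu P_KA\|_{L^2_{x,t}}&\les\sum_\mu\min\big(K^{3/4}N^{1/4-s},\,\mu^{-1/2}N^C\big)\\
&\les K^{3/4}N^{1/4-s}\log(2N).
\end{split}
\end{equation}

Let $\Pi_K$ be the multiplier with symbol $\eta(2\sigma/K^2)$ if $K\geq2^{100}$, and let $\Pi_K=0$ otherwise. Split
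\[
P_Kf=g_K+h_K,\qquad g_K=\Pi_KP_K\sum_{N\sim K}G_N.
\]
The operator $\Pi_KP_K$ is uniformly bounded on $L^1_xL^2_t$, by the following argument from \cite{IK,CCW}. For fixed $\tau$, its symbol is supported on a $\xi$-set of measure $O(1)$ and has two bounded $\xi$-derivatives. Its kernel in $x$ is therefore $O((1+x^2)^{-1})$ uniformly in $\tau$, and Plancherel's theorem in $t$ gives the bound. By \eqref{G}, for $K\geq2^{100}$,
\[
\|(\LL-1)^{-1}g_K\|_{Y_K}\les\sum_{N\sim K}N^{-s}a_N.
\]

For $h_K$, note that $Q_\mu(1-\Pi_K)=0$ unless $\mu\gtrsim K^2$. Also, Bernstein's inequality in time, applied to $W(-t)H_N(t)$, gives
\[
\|Q_\mu H_N\|_{L^2_{x,t}}\les\mu^{1/4}\|H_N\|_{L^{4/3}_tL^2_x}.
\]
We use these facts with \eqref{L2} and \eqref{H} for the weight $\mu^{-1/2}$ below, and \eqref{log} for the weight $K^{-3/2}$. We obtain
\begin{align*}
\|(\LL-1)^{-1}h_K\|_{X_K}&\les\sum_\mu\big(\mu^{-1/2}+K^{-3/2}\big)\|Q_\mu h_K\|_{L^2_{x,t}}\\
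&\les\sum_{N\gtrsim K}N^{-s}a_N+K^{-s-1/2}\log(2K).
\end{align*}
Hence $K^s\|P_KU\|_{Z_K}$ is square summable, and $U\in W^s$.
\end{proof}

By Proposition~\ref{compare}, the solution constructed in Section~3 belongs to $W^s(T)$ and is the only solution in that space. Theorem~\ref{main} is proved.

\end{document}
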